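# The ghost number of an abelian p-group, and a sharp bound for all p-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebolu, Christensen and Mináč proved that $C_2$ and $C_3$ are the only nontrivial $p$-groups whose stable module categories have no nonzero ghosts. We determine the exact nilpotency index of the ideal of ghosts for every abelian $p$-group, for every $p$-group with a direct factor $C_p$, and for every direct product of cyclic, dihedral, semidihedral, generalised quaternion, extraspecial and almost extraspecial $2$-groups. The answer is the same for finite-dimensional modules and for arbitrary modules. For every $p$-group $G$ the index is at most $t(G)-\lceil p/2\rceil$, where $t(G)$ is the Loewy length of $kG$. We also complete the proof of the Christensen–Wang conjecture on the extreme ghost numbers of groups of a given order.

## 1. Introduction

Let $k$ be a field of characteristic $p$ and $G$ a nontrivial finite $p$-group. Put $A=kG$, let $J$ be its radical, and let $t=t(G)$ be the least integer with $J^t=0$. A map of $A$-modules is a *ghost* if it induces zero on Tate cohomology.

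Consider the least $l$ such that every composite of $l$ ghosts $M_0\to\cdots\to M_l$ factors through a projective module. There are three versions:

- the *ghost number* $\operatorname{gh}(G)$, where all $M_i$ are finite-dimensional;
- the *generating number* $\operatorname{gen}(G)$, where only $M_0$ must be finite-dimensional;
- the number $\operatorname{Gh}(G)$, where the $M_i$ are arbitrary.

Clearly $\operatorname{gh}(G)\le\operatorname{gen}(G)\le\operatorname{Gh}(G)$.

### Previous results

The main theorem of [CCM1] says that $\operatorname{Gh}(G)=1$ exactly when $G$ is $C_2$ or $C_3$. The same statement for $\operatorname{gh}$ was proved in [BCCM].

The general upper bound $\operatorname{Gh}(G)\le t-1$ is due to Chebolu, Christensen and Mináč [CCM2]. They also computed the ghost numbers of cyclic groups and of abelian $2$-groups with a direct factor $C_2$.

For abelian $G$ whose smallest cyclic factor has order $n$, Christensen and Wang [CW] proved
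$$t-\lceil n/2\rceil\le \operatorname{gh}(G)\le t-1 .$$
They improved the upper bound to $t-2$ when $G$ has rank two and $n>2$, which settles $C_3\times C_{3^a}$ and $C_4\times C_{2^a}$. They also showed that the dihedral $2$-group of order $4q$ has ghost number $q+1$. They made two conjectures: that $\operatorname{gh}(G)=\operatorname{gen}(G)$, and that
$$\operatorname{gh}(C_p^{\,r})\le \operatorname{gh}(G)\le \operatorname{gh}(C_{p^r})\qquad\text{whenever }|G|=p^r. \tag{1}$$

Altunbulak Aksu and Green [AG1] proved the upper bound in (1). They proved the lower bound except for extraspecial groups of odd exponent $p$, and for the extraspecial groups of order $p^3$ and exponent $p^2$ with $p=3,5$. They computed $\operatorname{gh}(C_2\times H)$ for all $2$-groups $H$, and left open whether generalised quaternion and semidihedral groups attain the upper bound in (1). In [AG2] they proved $\operatorname{gh}(Q_8)=3$, completing the classification in [CW] of the $p$-groups with ghost number at most three.

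### New results

**Theorem A.** *Let $G=C_{n_1}\times\cdots\times C_{n_r}$ be an abelian $p$-group with $1<n_1\le\cdots\le n_r$. Then*
$$\operatorname{gh}(G)=\operatorname{gen}(G)=\operatorname{Gh}(G)=t-\lceil n_1/2\rceil=\lfloor n_1/2\rfloor+\sum_{i=2}^r(n_i-1).$$

For example, $\operatorname{gh}(C_p\times C_p)=3(p-1)/2$ for odd $p$. The previous upper bound was $2p-3$.

**Theorem B.** *Every nontrivial finite $p$-group satisfies*
$$\operatorname{Gh}(G)\le t-\lceil p/2\rceil .$$
*If $G=C_p\times H$ for any finite $p$-group $H$, then $\operatorname{gh}(G)=\operatorname{gen}(G)=\operatorname{Gh}(G)=t-\lceil p/2\rceil$.*

The extraspecial and almost extraspecial $2$-groups are the nonabelian $2$-groups with cyclic centre and Frattini subgroup of order $2$. For the following $2$-groups $H$, define
$$\delta(H)=\begin{cases}|H|/2&H\text{ nontrivial cyclic},\\ |H|/4&H\text{ dihedral, semidihedral or generalised quaternion, }|H|\ge 8,\\ 2&H\text{ extraspecial or almost extraspecial.}\end{cases}$$

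**Theorem C.** *If $G=G_1\times\cdots\times G_r$ and each $G_i$ is a $2$-group on this list, then*
$$\operatorname{gh}(G)=\operatorname{gen}(G)=\operatorname{Gh}(G)=t-\min_i\delta(G_i).$$
*In particular, the generalised quaternion and semidihedral groups of order $4q$ have ghost number $q+1$. An extraspecial or almost extraspecial group of order $2^n$ has ghost number $n$.*

**Corollary D.** *Conjecture (1) holds for all $p$-groups. For $p\ge5$, the lower bound is attained only by the elementary abelian group. For $p=2$, it is attained exactly by the elementary abelian groups, $C_4$, and the extraspecial and almost extraspecial groups.*

**Corollary E.** *The nontrivial $p$-groups with $\operatorname{gh}(G)\le 4$ are as follows. The same table holds for $\operatorname{gen}$ and $\operatorname{Gh}$.*

| Value | Groups |
|---|---|
| 1 | $C_2,\ C_3$ |
| 2 | $C_4,\ C_2^2,\ C_5$ |
| 3 | $C_2^3,\ D_8,\ Q_8,\ C_3^2,\ C_7$ |
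| 4 | $C_8,\ C_4\times C_2,\ C_2^4,\ C_4\circ D_8,\ C_9$ |

The first row is the theorem of [CCM1]. The last row is new.

The new content of Theorems A–C lies in the upper bounds. The matching lower bounds come from the method of [CCM2, CW]. We obtain $\operatorname{gh}=\operatorname{gen}$ for all the groups whose ghost number is computed above, but we do not prove that equality in general.

The upper bounds share one proof. Over $k[s]/(s^m)$, multiplication by $s^{\lfloor m/2\rfloor}$ on any module factors through a free module. Using the Rees algebra of $kG$, we move the matrices describing a chain of ghosts to a ring with the same property. We find a factorisation there and carry it back to $kG$ by means of traces.

### Conventions and standard facts

We use right modules, so maps of free modules are column-finite matrices acting on the left. Projective, injective and free $A$-modules coincide.

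A *trace* on an algebra is a linear map $\tau$ to the base ring with $\tau(xy)=\tau(yx)$. Let $\lambda\colon A\to k$ be the coefficient of the identity element. It is a trace, and the form $\lambda(ab)$ is nondegenerate. The element $N=\sum_{g\in G}g$ spans $J^{t-1}=\operatorname{soc}A$, and $\lambda(N)=1$.

We use Jennings' theorem [J] in the following form. The subgroups $F_i=\{g:g-1\in J^i\}$ satisfy $F_1=G$ and $F_i=[F_{i-1},G]F_{\lceil i/p\rceil}^{\,p}$ for $i\geq2$. In particular $F_2=\Phi(G)$. If $|G|=p^r$, choose $g_1,\dots,g_r$ lifting bases of the elementary abelian groups $F_w/F_{w+1}$, with $g_i$ of *weight* $w_i$. Then $J^j$ has a basis consisting of the products
$$(g_1-1)^{a_1}\cdots(g_r-1)^{a_r},\qquad 0\le a_i<p,\quad \sum a_iw_i\ge j .$$
Hence $t=1+(p-1)\sum w_i$. In particular $t\ge 1+r(p-1)$, with equality exactly when $G$ is elementary abelian. Also $t(G\times H)=t(G)+t(H)-1$.

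By Quillen [Q], $\operatorname{gr}A=\bigoplus J^i/J^{i+1}$ is the restricted enveloping algebra of $k\otimes\bigoplus F_i/F_{i+1}$, with operations induced by commutators and $p$-th powers. It is therefore a local Frobenius algebra [B], and its socle is its one-dimensional component of degree $t-1$.

## 2. The lower bound

The following is essentially contained in [CW, §4.3]. We include the short proof.

**Lemma 2.1.** *Let $Z=\langle z\rangle$ be a central cyclic subgroup of order $n>1$, and suppose $z-1\in J^w$ with $w\ge1$. Then*
$$\operatorname{gh}(G)\ge t(G/Z)+w(\lfloor n/2\rfloor-1).$$

*Proof.* Put $u=z-1$, $a=\lfloor n/2\rfloor$ and $M=A/u^aA$. Since $A$ is free over $kZ=k[u]/(u^n)$, the module $M$ has the complete resolution
$$\cdots\to A\xrightarrow{u^{n-a}}A\xrightarrow{u^a}A\xrightarrow{u^{n-a}}A\to\cdots .$$
Left multiplication by $y\in J$ is a chain map, and it becomes zero after applying $-\otimes_Ak$. The resulting complex computes the Tate cohomology of $M$, up to reindexing. So left multiplication by $y$ is a ghost $M\to M$.

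Every map $M\to A$ has image in $u^{n-a}A\subseteq u^aA$, and every map $A\to M$ kills $u^aA$. Hence no nonzero endomorphism of $M$ factors through a projective.

Finally, $u^{a-1}A/u^aA\cong k[G/Z]$. Thus $J^j\not\subseteq u^aA$ for $j=w(a-1)+t(G/Z)-1$. Some product of $j$ elements of $J$ therefore acts nontrivially on $M$, and $\operatorname{gh}(G)>j$. ∎

## 3. A transfer principle

Fix $m\ge1$. Put $O=k[s]/(s^m)$ and $\mu=\lfloor m/2\rfloor$.

### 3.1. Chain algebras

Call an $O$-algebra $D$ a *chain algebra* if it is free over $O$ and $D/sD$ is a division ring. Every element of $D$ is then a power of $s$ times a unit, so the one-sided ideals of $D$ are the $s^aD$.

Every $D$-module, finitely generated or not, is a direct sum of modules $D/s^aD$. This is the Köthe–Nakayama theorem for Artinian uniserial rings; see [EG].

Every free $D$-module $F$ is injective, by Baer's criterion: an element of $F$ killed by $s^{m-a}$ lies in $Fs^a$.

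**Lemma 3.1.** *Let $\Gamma=M_\nu(D)$ with $D$ a chain algebra. Let $d,d',g,h$ be column-finite matrices over $\Gamma$ with $d'g=hd$. Then there is a column-finite matrix $E$ over $\Gamma$ with*
$$d'Ed=s^\mu d'g .$$

*Proof.* By forgetting the block structure we may assume $\Gamma=D$. Regard $d\colon P\to I$ and $d'\colon P'\to I'$ as maps of free modules. Then $h$ restricts to a map $\varphi\colon\operatorname{im}d\to\operatorname{im}d'$.

Multiplication by $s^\mu$ on $D/s^aD$ is zero if $a\le\mu$. If $a>\mu$, then $a+\mu\ge m$, so it factors through the map $D/s^aD\to D$ given by $1\mapsto s^\mu$. Hence multiplication by $s^\mu$ on any $D$-module factors through a free module.

We can therefore write $s^\mu\varphi=\beta\alpha$, with $\alpha\colon\operatorname{im}d\to F$, $\beta\colon F\to\operatorname{im}d'$ and $F$ free. Extend $\alpha$ to $\alpha'\colon I\to F$, and lift $\beta$ to $\beta'\colon F\to P'$. Take $E=\beta'\alpha'$. ∎

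### 3.2. The Rees algebra

Put $J^i=A$ for $i\le0$, and define
$$R=R(G)=\bigoplus_{i\in\mathbb Z}J^is^{-i}\subseteq A[s,s^{-1}],\qquad \bar R=R/s^mR .$$
We grade these algebras, and $O$, by $\deg s=-1$. A basis of $A$ adapted to the powers of $J$ shows that $R$ is free of finite rank over $k[s]$, and that
$$R/sR=\operatorname{gr}A,\qquad R(G\times H)=R(G)\otimes_{k[s]}R(H).$$
For $a\in J^i$, write $[a]_i$ for the class of $as^{-i}$ in $\bar R_i\cong J^i/J^{i+m}$.

A *top trace* is an $O$-linear trace $\tau\colon\bar R\to O$ that is homogeneous of degree $1-t$ and nonzero on $\bar R_{t-1}$. One example is
$$\bar\lambda([a]_i)=\lambda(a)s^{t-1-i}\qquad(i\le t-1).$$

**Lemma 3.2.** *If $\tau$ is a top trace, there is an element $\zeta\in\bar R_0$, central in $\bar R$, with $\bar\lambda(x)=\tau(\zeta x)$ for all $x$.*

*Proof.* Modulo $s$, the trace $\tau$ is nonzero on the socle of $\operatorname{gr}A$. That socle lies in every nonzero one-sided ideal. Hence the homogeneous map
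$$\bar R\to\operatorname{Hom}_O(\bar R,O),\qquad y\mapsto\tau(y\,\cdot),$$
of finite free $O$-modules is bijective modulo $s$, and so is bijective. This gives $\zeta$ of degree zero. Since $\bar\lambda$ and $\tau$ are traces, $\tau(\zeta xy)=\tau(\zeta yx)=\tau(x\zeta y)$ for all $x,y$. Thus $\zeta x=x\zeta$. ∎

### 3.3. Models

**Definition.** An *$m$-model* of $G$ consists of:

- a graded $O$-algebra $B$, free over $O$, and a graded $O$-algebra map $\pi\colon B\to\bar R$;
- an $O$-algebra map $\rho\colon B\to\Gamma=M_\nu(D)$, where $D$ is a chain algebra;
- an $O$-linear trace $\Theta\colon\Gamma\to O$.

These must satisfy two conditions.

**(M1)** The induced map $B/sB\to\operatorname{gr}A$ is bijective in all degrees $\le m+1$.

**(M2)** $\Theta\rho=\tau\pi$ for some top trace $\tau$.

No grading is required on $\Gamma$. Condition (M1) implies that
$$\pi\colon B_i\to\bar R_i\ \text{ is bijective for }i\le2. \tag{2}$$
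To see this, filter both sides by powers of $s$. The induced maps on the layers are $(B/sB)_{i+j}\to(\operatorname{gr}A)_{i+j}$ for $0\le j<m$.

**Theorem 3.3.** *Suppose that $G$ has an $m$-model and that $l=t-1-\lceil m/2\rceil$ is positive. Then $\operatorname{Gh}(G)\le l$.*

*Proof.* Let $f_i\colon M_{i-1}\to M_i$, for $1\le i\le l$, be ghosts between arbitrary modules. Put $f=f_l\cdots f_1$.

**Step 1: reduction to a matrix equation.** Every module is the direct sum of a free module and a module killed by $N$. So we may assume $M_iN=0$ for all $i$. Then
$$\widehat H^0(G,M_i)=\operatorname{soc}M_i,\qquad \widehat H^{-1}(G,M_i)=M_i/M_iJ.$$
As in [CCM2, Proposition 2.1], it follows that $f_i$ kills $\operatorname{soc}M_{i-1}$ and has image in $M_iJ$.

Choose projective covers $\varepsilon_i\colon P_i\to M_i$ and injective hulls $\iota_i\colon M_i\to I_i$. Put $d_i=\iota_i\varepsilon_i$. Lift $f_i$ to $g_i\colon P_{i-1}\to P_i$, and extend it to $h_i\colon I_{i-1}\to I_i$. Then
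$$d_ig_i=h_id_{i-1}. \tag{3}$$

Choose bases of the free modules $P_i$ and $I_i$. All entries of $d_i,g_i,h_i$ lie in $J$. For $g_i$, this holds because $P_i/P_iJ=M_i/M_iJ$. For $d_i$ and $h_i$, it holds because they kill the socles of their sources, and $aN=0$ only when $a\in J$.

Put $g=g_l\cdots g_1$. It suffices to find a column-finite matrix $e\colon I_0\to P_l$ over $A$ with
$$d_l\,e\,d_0=d_l\,g. \tag{4}$$
Indeed, $d_lg=\iota_lf\varepsilon_0$, so (4) gives $f=\varepsilon_le\iota_0$.

**Step 2: solution over $\Gamma$.** For $0\le i\le2$ and $a\in J^i$, let $\langle a\rangle_i\in B_i$ be the unique preimage of $[a]_i$ given by (2). These maps are $k$-linear, and
$$\langle a\rangle_i\langle b\rangle_j=\langle ab\rangle_{i+j}\qquad(i+j\le2).$$
For $x\in J$ write $\tilde x=\langle x\rangle_1$, and use the same notation entrywise for matrices over $J$.

Applying $\langle\ \rangle_2$ to (3) gives $\tilde d_i\tilde g_i=\tilde h_i\tilde d_{i-1}$. Consequently
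$$W:=\tilde d_l\tilde g_l\cdots\tilde g_1=\tilde h_l\cdots\tilde h_1\tilde d_0,\qquad \pi(W)=[d_lg]_{l+1}.$$
By Lemma 3.1 there is a column-finite matrix $E$ over $\Gamma$ with
$$\rho(\tilde d_l)\,E\,\rho(\tilde d_0)=s^\mu\rho(W). \tag{5}$$

**Step 3: transfer to $A$.** Let $\zeta$ be as in Lemma 3.2, and let $\hat\zeta\in B_0$ be its preimage. By (2), $\hat\zeta$ commutes with $B_1$. For $c\in\Gamma$, let $\theta(c)\in k$ be the coefficient of $s^{m-1}$ in $\Theta(c)$. Then $\theta$ is a $k$-linear trace.

Every linear functional on $J^2$ has the form $\lambda(b\,\cdot)$ for some $b\in A$. So for each $c\in\Gamma$ we can choose $\Psi(c)\in A$, with $\Psi(0)=0$, such that
$$\lambda(\Psi(c)a)=\theta\big(c\,\rho(\hat\zeta\langle a\rangle_2)\big)\qquad\text{for all }a\in J^2 .$$
For $x,y\in J$ and $a\in A$, we then have
$$\begin{aligned}
\lambda(x\Psi(c)ya)&=\lambda(\Psi(c)\,yax)\\
&=\theta\big(c\,\rho(\hat\zeta\,\tilde y\,\langle a\rangle_0\,\tilde x)\big)\\
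&=\theta\big(\rho(\tilde x)\,c\,\rho(\tilde y)\,\rho(\hat\zeta\langle a\rangle_0)\big).
\end{aligned}\tag{6}$$

Define $e$ by applying $\Psi$ to each entry of $E$. It is column-finite. Each entry of $d_led_0$ is a finite sum of terms $x\Psi(c)y$, so (5) and (6) give
$$\lambda\big((d_led_0)_{ij}\,a\big)=\theta\big(s^\mu\rho(W_{ij}\hat\zeta\langle a\rangle_0)\big).$$
By (M2) and the centrality of $\zeta$,
$$\Theta\big(s^\mu\rho(W_{ij}\hat\zeta\langle a\rangle_0)\big)
=s^\mu\,\bar\lambda\big([(d_lg)_{ij}\,a]_{l+1}\big)
=s^{\mu+t-2-l}\,\lambda\big((d_lg)_{ij}\,a\big).$$
The exponent is $\lfloor m/2\rfloor+\lceil m/2\rceil-1=m-1$. Therefore
$$\lambda\big((d_led_0)_{ij}\,a\big)=\lambda\big((d_lg)_{ij}\,a\big)\qquad\text{for all }a\in A.$$
Nondegeneracy of $\lambda$ gives (4). ∎

Step 1 alone recovers the known bound $\operatorname{Gh}(G)\le t-1$: for a chain of $l=t-1$ ghosts, the entries of $d_lg$ lie in $J^t=0$.

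## 4. Abelian groups

A *polynomial $m$-model* is defined like an $m$-model, except that we take
$$\Gamma=M_\nu(O[T_1,\dots,T_b]),\qquad \Theta=\phi\circ\operatorname{tr},$$
for some $O$-linear map $\phi\colon O[T_1,\dots,T_b]\to O$.

**Lemma 4.1.**

1. *A polynomial $m$-model gives an $m$-model.*
2. *A polynomial $m$-model gives a polynomial $m'$-model for $1\le m'\le m$.*
3. *If $G$ and $H$ have polynomial $m$-models, so does $G\times H$.*

*Proof.* (1) Put $K=k(T_1,\dots,T_b)$. Then $D=K\otimes_kO$ is a commutative chain algebra. It contains $O[T_1,\dots,T_b]$ as an $O$-module direct summand, so $\phi$ extends $O$-linearly to $D$. Now replace $\Gamma$ by $M_\nu(D)$.

(2) Reduce all the data modulo $s^{m'}$.

(3) Take tensor products over $O$, using disjoint sets of variables. Condition (M1) is preserved because both algebras $B/sB$ vanish in negative degrees. Condition (M2) is preserved because the matrix trace is multiplicative on Kronecker products, and the tensor product of two top traces is a top trace. ∎

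**Lemma 4.2.** *A cyclic $p$-group of order $n\ge3$ has a polynomial $(n-2)$-model.*

*Proof.* Here $A=k[x]/(x^n)$ and $\bar R=O[X]/(X^n)$, with $X=[x]_1$. Take $B=\Gamma=O[X]$, let $\pi$ be the quotient map, and let $\rho$ be the identity. Let $\phi$ be the coefficient of $X^{n-1}$. The map $k[X]\to k[X]/(X^n)$ is bijective in degrees $\le n-1=m+1$, and $\phi$ factors through a top trace. ∎

*Proof of Theorem A.* Apply Lemma 2.1 with $Z=C_{n_1}$ and $w=1$. Since $t(G/Z)=t-n_1+1$, this gives $\operatorname{gh}(G)\ge t-\lceil n_1/2\rceil$.

If $n_1=2$, the bound $\operatorname{Gh}(G)\le t-1$ finishes the proof. Otherwise $G$ has an $(n_1-2)$-model by Lemmas 4.1 and 4.2. Theorem 3.3 then gives
$$\operatorname{Gh}(G)\le t-1-\lceil(n_1-2)/2\rceil=t-\lceil n_1/2\rceil.\qquad∎$$

## 5. Arbitrary p-groups

**Proposition 5.1.** *For odd $p$, every nontrivial finite $p$-group has a $(p-2)$-model.*

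We show that $\bar R$ is generated by a restricted Lie algebra over $O$, and take $B$ to be its ordinary enveloping algebra. Steps 2 and 3 below adapt to the base ring $O$ the classical construction of the $p$-centre and of the Frobenius form (compare [B]).

*Proof.* Put $m=p-2$, and let $g_i,w_i$ for $1\le i\le r$ be as in Jennings' theorem.

**Step 1: a Lie algebra in $\bar R$.** Let
$$\ell(x)=\sum_{j=1}^{p-1}(-1)^{j-1}x^j/j$$
be the truncated logarithm, and put $Y_i=[\ell(g_i-1)]_{w_i}$. Call $a=(a_1,\dots,a_r)$ *reduced* if $0\le a_i<p$ for all $i$. By Jennings' theorem, the monomials $Y^a=Y_1^{a_1}\cdots Y_r^{a_r}$ with $a$ reduced form a basis of $\bar R$ modulo $s$. They therefore form an $O$-basis of $\bar R$.

The diagonal $G\to G\times G$ induces an $O$-algebra map $\Delta\colon\bar R\to\bar R\otimes_O\bar R$. The polynomial
$$\ell(x+y+xy)-\ell(x)-\ell(y)\in\mathbb Z_{(p)}[x,y]$$
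has no terms of degree less than $p$. So $\Delta Y_i-Y_i\otimes1-1\otimes Y_i$ is the class in degree $w_i$ of an element of $J(k[G\times G])^{pw_i}$. This class is zero, since $pw_i\ge w_i+m$. Thus each $Y_i$ is primitive, and
$$\Delta(Y^a)=\sum_{0\le b\le a}\binom ab\,Y^b\otimes Y^{a-b}.$$

For reduced $a$, all the coefficients $\binom ab=\prod\binom{a_i}{b_i}$ are units. Comparing coefficients shows that the set of primitive elements of $\bar R$ is exactly
$$L=\bigoplus_iOY_i .$$
Primitive elements are closed under commutators and $p$-th powers. Hence $L$ is a graded Lie algebra over $O$, and $Y_i^p\in L$.

**Step 2: the algebra $B$.** Let $B=U_O(L)$, and let $\pi\colon B\to\bar R$ be the natural surjection. Write $X_i$ and $X_i^{[p]}$ for the images of $Y_i$ and $Y_i^p$ under $L\to B$. Put
$$\xi_i=X_i^p-X_i^{[p]}.$$
This element is homogeneous of degree $pw_i$, and $\pi(\xi_i)=0$. It is central, because commutation with either $X_i^p$ or $X_i^{[p]}$ acts on $L$ as $(\operatorname{ad}Y_i)^p$.

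Since $L$ is free over $O$, the Poincaré–Birkhoff–Witt theorem applies. In the PBW filtration, the symbol of $\xi^bX^a$ is $X^{pb+a}$. So the elements $\xi^bX^a$, with $a$ reduced and $p|b|+|a|\le j$, form an $O$-basis of the $j$-th term of that filtration. In particular, $B$ is free over the polynomial ring $O[\xi]=O[\xi_1,\dots,\xi_r]$ on the reduced monomials $X^a$.

The kernel of the surjection $B/sB\to\operatorname{gr}A$ is spanned by the $\xi^bX^a$ with $b\ne0$. These have degree at least $p=m+2$. This proves (M1).

**Step 3: a trace on $B$.** Let $a^*=(p-1,\dots,p-1)$. Let $\Lambda\colon B\to O[\xi]$ be the $O[\xi]$-linear map taking the coefficient of $X^{a^*}$. We claim that $\Lambda$ is a trace.

The $X_j$ generate $B$, and $[xy,z]=[x,yz]+[y,zx]$. So it suffices to show that $\Lambda([X_j,X^a])=0$ for all $j$ and all reduced $a$.

This commutator has PBW filtration at most $|a|$, which settles the case $a\ne a^*$. For $a=a^*$ we compute with symbols, on which $\operatorname{ad}X_j$ acts as a derivation. This gives
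$$\Lambda([X_j,X^{a^*}])=(p-1)\sum_ic_{ji},$$
where $c_{ji}\in O$ is the coefficient of $Y_i$ in $[Y_j,Y_i]$. Now $c_{ji}$ is homogeneous of degree $w_j>0$, and $O$ vanishes in positive degrees. So $c_{ji}=0$, proving the claim.

Let $\tau\colon\bar R\to O$ be the coefficient of $Y^{a^*}$. Then $\tau\pi$ is $\Lambda$ followed by evaluation at $\xi=0$. Since $\pi$ is surjective, $\tau$ is a trace. It is a top trace because $Y^{a^*}$ has degree $(p-1)\sum w_i=t-1$.

**Step 4: localisation.** Put $K=k(\xi_1,\dots,\xi_r)$ and $\Gamma=D=B\otimes_{k[\xi]}K$. Let $\rho\colon B\to D$ be the natural map.

The algebra $D$ is free over $O$. Its quotient $D/sD$ is a central localisation of the domain $U_k(L/sL)$, and it is finite-dimensional over $K$. Hence $D/sD$ is a division ring, and $D$ is a chain algebra.

The trace $\Lambda$ extends to a trace $D\to K\otimes_kO$. Extend the evaluation map $k[\xi]\to k$ at $\xi=0$ to any $k$-linear map $\chi\colon K\to k$. Then $\Theta=(\chi\otimes1)\circ\Lambda$ is an $O$-linear trace with $\Theta\rho=\tau\pi$. This proves (M2). ∎

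*Proof of Theorem B.* For $p=2$ the upper bound is $\operatorname{Gh}(G)\le t-1$. For odd $p$ it follows from Proposition 5.1 and Theorem 3.3, which applies because $t\ge p$.

If $G=C_p\times H$, then Lemma 2.1 gives
$$\operatorname{gh}(G)\ge t(H)+\lfloor p/2\rfloor-1=t-\lceil p/2\rceil.\qquad∎$$

## 6. The 2-groups of Theorem C

In this section $p=2$.

As in [AG2], we may enlarge the field when proving upper bounds. Extension of scalars preserves ghosts and does not change $t$. Moreover, over $kG$ a map $f$ is a retract of $f\otimes_k\bar k$, so $f$ factors through a projective if $f\otimes_k\bar k$ does. We therefore assume in the next two lemmas that $k$ is algebraically closed.

We write $E_{ij}$ for the $2\times2$ matrix units.

**Lemma 6.1.** *An extraspecial or almost extraspecial $2$-group has a polynomial $1$-model.*

*Proof.* Here $O=k$ and $\bar R=\operatorname{gr}A$. Squaring defines a quadratic form $\kappa$ on $G/\Phi(G)$. The radical of its polar form is $Z(G)/\Phi(G)$, which has dimension $\epsilon\in\{0,1\}$. If $\epsilon=1$, then $\kappa$ is nonzero on this radical.

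So $V=k\otimes G/\Phi(G)$ has a basis $x_1,y_1,\dots,x_n,y_n$, together with $v_0$ if $\epsilon=1$, in which
$$\kappa\Big(\sum(a_ix_i+b_iy_i)+cv_0\Big)=\sum a_ib_i+c^2 .$$
Terms involving $v_0$ or $c$ are omitted when $\epsilon=0$. The Jennings series is $G>\Phi(G)>1$, so $t-1=2n+\epsilon+2$.

Let $B$ be generated by $V$ in degree $1$ and a central element $\omega$ in degree $2$, subject to $v^2=\kappa(v)\omega$ for all $v\in V$. Quillen's theorem gives $\operatorname{gr}A=B/(\omega^2)$. Thus the quotient map $\pi$ satisfies (M1).

Define $\rho\colon B\to M_2(k)^{\otimes n}\otimes k[T]$ by
$$x_i\mapsto TE_{12}^{(i)},\qquad y_i\mapsto TE_{21}^{(i)},\qquad v_0\mapsto T,\qquad\omega\mapsto T^2,$$
where the superscript indicates the tensor factor. The relations hold because the characteristic is $2$. Let $\phi$ be the coefficient of $T^{t-1}$.

The trace $\phi\circ\operatorname{tr}\circ\rho$ vanishes outside degree $t-1$. It takes the value $1$ on $x_1y_1\cdots x_ny_nv_0^\epsilon\omega$.

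It remains to check that it vanishes on $\omega^2B_{2n+\epsilon-2}$. A monomial of degree less than $2n$ contains, for some $i$, at most one letter from $\{x_i,y_i\}$. Its image has trace zero, because $1,E_{12},E_{21}\in M_2(k)$ all have trace zero. Hence $\phi\circ\operatorname{tr}\circ\rho$ factors through a top trace, which is (M2). ∎

Now let $G$ be dihedral, semidihedral or generalised quaternion of order $4q\ge8$. Write $G=\langle a,b\rangle$ with $a$ of order $2q$. The recursion for the Jennings series gives $F_i=\langle a^{2^j}\rangle$ for $2^{j-1}<i\le2^j$ and $j\ge1$. The weights are therefore $1,1,2,4,\dots,q$. Hence $t=2q+1$, and the homogeneous components of $\operatorname{gr}A$ have dimensions
$$1,2,2,\dots,2,1\qquad\text{in degrees }0,1,\dots,2q. \tag{7}$$

**Lemma 6.2.** *If $q\ge4$, this group has a polynomial $(2q-3)$-model.*

*Proof.* We first find $x,y\in J$ that span $J/J^2$ and satisfy $x^2,y^2\in J^{2q-1}$. Generators of this kind are familiar from the presentations of tame group algebras, such as Dade's presentation used in [AG2]. We give a direct construction.

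Put $u=1+a$, $S=k\langle a\rangle=k[u]/(u^{2q})$ and $z=a^q=1+u^q$. Let $h\in G\setminus\langle a\rangle$. Then $h^2\in\{1,z\}$. Conjugation by $h$ is an automorphism $\sigma$ of $S$ sending $a$ to $a^{-1}$ or $a^{-1}z$. Since $q\ge4$, we have $\sigma(u)\equiv u+u^2\pmod{u^3}$. Hence
$$\sigma(u^j)+u^j\equiv j\,u^{j+1}\pmod{u^{j+2}}. \tag{8}$$

We show by induction on $j$, for $4\le j\le2q-1$, that some $h'\in(1+u^3S)h$ satisfies $h'^2\in1+u^jS$. For $j=4$ take $h'=h$.

Suppose that $j\le2q-2$ and $h'^2\equiv1+cu^j\pmod{u^{j+1}}$ with $c\in k$. Conjugation by $h'$ acts as $\sigma$ on $S$ and fixes $h'^2$. Since $u^{j+1}\neq 0$, (8) gives $jc=0$. If $j$ is odd, then $c=0$ and we keep $h'$. If $j$ is even, replace $h'$ by $(1+cu^{j-1})h'$. By (8) and the inequality $2j-2\ge j+1$, its square is
$$(1+cu^{j-1})(1+c\,\sigma(u^{j-1}))\,h'^2\equiv(1+cu^j)^2\equiv1\pmod{u^{j+1}}.$$
This completes the induction. Apply the result to $h=b$ and $h=ab$, and let $x,y$ be the two resulting elements $1+h'$.

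Now put $m=2q-3$. Then $[x]_1^2=[y]_1^2=0$ in $\bar R_2=J^2/J^{2q-1}$, so there is a graded map
$$\pi\colon B=O\langle X,Y\rangle/(X^2,Y^2)\to\bar R,\qquad X\mapsto[x]_1,\quad Y\mapsto[y]_1 .$$
The alternating words in $X,Y$ form an $O$-basis of $B$. Modulo $s$, the map $\pi$ is surjective, and by (7) it is bijective in degrees $\le2q-1$. This proves (M1).

The elements $(xy)^q$ and $(yx)^q$ together span $J^{2q}=kN$, and $\lambda$ takes the same value on both. So they are equal and nonzero. It follows that the words of length less than $2q$, together with $(XY)^q$, map to an $O$-basis of $\bar R$. The kernel of $\pi$ is therefore spanned by $(XY)^q-(YX)^q$ and the words of length greater than $2q$.

Define $\rho\colon B\to M_2(O[T])$ by $X\mapsto E_{12}$ and $Y\mapsto TE_{21}$. Let $\phi$ be the coefficient of $T^q$. Then $\phi\circ\operatorname{tr}\circ\rho$ takes the value $1$ on $(XY)^q$ and $(YX)^q$, and the value $0$ on all other alternating words. So it factors through a top trace, which is (M2). ∎

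*Proof of Theorem C.* Put $\delta=\min_i\delta(G_i)$, and choose $i$ attaining the minimum.

For the lower bound, apply Lemma 2.1 with $w=1$. If $G_i$ is cyclic, take $Z=G_i$; this gives $\operatorname{gh}(G)\ge t-\delta$. Otherwise let $Z$ be the central subgroup of order $2$ of $G_i$. There are two cases.

- If $G_i$ is extraspecial or almost extraspecial, then $G_i/Z$ is elementary abelian and $t(G_i/Z)=t(G_i)-2$.
- If $G_i$ is dihedral, semidihedral or generalised quaternion of order $4q\ge16$, then $G_i/Z$ is dihedral of order $2q$ and $t(G_i/Z)=q+1=t(G_i)-q$.

These cases are exhaustive because $D_8$ and $Q_8$ are extraspecial. In both, $\operatorname{gh}(G)\ge t(G/Z)=t-\delta$.

For the upper bound, if some factor is $C_2$, use $\operatorname{Gh}(G)\le t-1$. Otherwise, after extending $k$, Lemmas 4.2, 6.1 and 6.2 give each $G_j$ a polynomial $m_j$-model with $1+\lceil m_j/2\rceil=\delta(G_j)$. By Lemma 4.1, $G$ has an $m$-model with $m=\min_j m_j$. Theorem 3.3 gives $\operatorname{Gh}(G)\le t-\delta$. ∎

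## 7. The corollaries

*Proof of Corollary D.* The upper bound in (1) is [AG1, Theorem 1.1(1)]. For the lower bound, let $|G|=p^r$ and let $Z$ be any central subgroup of order $p$. Lemma 2.1, Jennings' theorem and Theorem A give
$$\operatorname{gh}(G)\ \ge\ t(G/Z)+\lfloor p/2\rfloor-1\ \ge\ (r-1)(p-1)+\lfloor p/2\rfloor\ =\ \operatorname{gh}(C_p^{\,r}). \tag{9}$$

Suppose now that $G$ is not elementary abelian. If $p\ge5$, choose $Z\le\Phi(G)$. Then Lemma 2.1 applies with $w=2$, so the first inequality in (9) is strict.

If $p=2$ and equality holds in (9), then $G/Z$ is elementary abelian for every central subgroup $Z$ of order $2$. Every such $Z$ therefore equals $\Phi(G)$. So $|\Phi(G)|=2$ and the centre is cyclic. Thus $G$ is $C_4$, extraspecial or almost extraspecial. Conversely, these groups have ghost number $r$ by Theorem C. ∎

*Proof of Corollary E.* Suppose $\operatorname{gh}(G)\le4$ and $|G|=p^r$. By (9), one of the following holds:

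- $p\in\{5,7\}$ and $r=1$;
- $p=3$ and $r\le2$;
- $p=2$ and $r\le4$.

If $|G|=16$, then equality holds in (9), so $G$ is $C_2^4$ or $C_4\circ D_8$ by Corollary D. Every group that remains is covered by Theorem A or Theorem C. These theorems give the values in the table for all three invariants. Since $\operatorname{gh}\le\operatorname{gen}\le\operatorname{Gh}$, no further group occurs for $\operatorname{gen}$ or $\operatorname{Gh}$. ∎
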